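# A weighted Büchi theorem for multiply nested ω-words of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droste and Dück characterized weighted automata on infinite nested words by three fragments of weighted MSO logic. Nested words use one stack and have treewidth at most 2. We prove their theorem, under the same assumptions on the weights, for any number of stacks and queues and any bound on the treewidth. For two stacks this is optimal: the theorem fails on every class of unbounded treewidth. The main step is to recognize every MSO property of bounded-treewidth words by an unambiguous automaton that uses only the given stacks and queues.

## 1. Setting and results

Fix finitely many *stores*, each a stack or a queue. A *word* is a finite or infinite sequence of letters. Each letter consists of a label from a finite alphabet and an action, which is internal, or a call or a return of some store. The calls and returns of a store are matched in LIFO or FIFO order. Matched pairs are *chords*, and unmatched calls and returns are *pending*. MSO formulas use the order, the letters and the chord relations.

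The graph G(w) consists of the successor edges and the chords. The treewidth of an infinite word is the supremum of the treewidths of its prefixes. Let T_t be the set of infinite words of treewidth at most t. With one stack, G(w) is outerplanar, so T_2 is the set of all nested ω-words.

An *automaton* has transitions (p,a,γ,q), where γ is a store symbol. A run starts in an initial state and uses the same γ at both ends of each chord. It uses a special symbol ⊥ exactly at internal positions and pending returns. Acceptance is Büchi or Muller. For one stack we also allow the stair Muller condition of [7], which inspects only the top-level positions (those not strictly inside a chord). This gives the model of [7], up to the routine exchange of stack symbols for states. An automaton is *unambiguous* if every word has at most one accepting run.

We use the weight structures of [7]. An *ω-pv-monoid* D has a complete sum, a product ⋄ with unit 1 and zero 0, and a map Val: D^ω→D. This map satisfies Val(1^ω)=1 and vanishes on sequences containing 0. The behaviour of a weighted automaton is the sum, over accepting runs, of Val applied to the transition weights. The monoid D is:

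- *regular* if all constant series on nested ω-words are behaviours of stair Muller automata;
- *left-distributive* if ⋄ distributes over sums from the left, and d⋄Val(d₁,d₂,…) either always equals Val(d⋄d₁,d⋄d₂,…) or always equals Val(d⋄d₁,d₂,…);
- a *cc-ω-valuation semiring* if it is a left-distributive complete semiring, and Val((d_i))⋄Val((e_i))=Val((d_i⋄e_i)) whenever d_i and e_j commute for all j<i.

Weighted formulas are built from constants and Boolean MSO formulas using ∨, ∃x, ∃X (sums), ∧ (product) and ∀x (Val). They are *almost Boolean* if only ∨ and ∧ are used. In the three fragments of [7], ∀x is applied only to almost Boolean formulas, and each conjunction ψ∧θ is restricted as follows.

- **L₁:** one conjunct is Boolean, or both are almost Boolean.
- **L₂:** ψ is almost Boolean, or θ is Boolean.
- **L₃:** ψ is almost Boolean, or the constants of ψ commute with those of θ.

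### Previous results

Droste and Dück [7] proved Theorem A below for one stack and stair Muller acceptance. Later weighted results on infinite structures treat one pushdown store [8], or general graphs with an existential logic [9].

Without weights, complementation of multi-stack automata is known on finite words that are phase-bounded [13], scope-bounded [14] or ordered [15]. The path-tree method of [15] unifies several such cases. For queues, automata capture MSO on existentially bounded behaviours [10]. All these classes have bounded treewidth [6,16]. Without restrictions, two-stack automata are strictly weaker than MSO [5].

For bounded treewidth in general, satisfiability is decidable [6,16], the word languages are multiple context-free [1], and tree decompositions are MSO-definable [4]. These results do not give an automaton that runs on the word itself.

### New results

**Theorem A.** Fix any stores, any t and a regular ω-pv-monoid D. For S: T_t→D, the following are equivalent.

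1. S is the behaviour on T_t of a weighted Büchi automaton.
2. S is the behaviour on T_t of a weighted Muller automaton. For one stack, "stair Muller" may replace "Muller".
3. S is defined by a sentence of L₁.

If D is left-distributive, L₂ may replace L₁. If D is a cc-ω-valuation semiring, so may L₃. The translations are effective, and the automata can be chosen to have no accepting run outside T_t.

The main theorem of [7] is the case of one stack and t=2. Theorem A rests on the following unweighted result.

**Theorem B.** From t and an MSO sentence φ one can compute an unambiguous Büchi automaton accepting exactly {w∈T_t : w⊨φ}. The same holds for finite words.

In particular, T_t is recognizable, and automata can be complemented and disambiguated relative to it. To my knowledge, Theorem B is new even for finite words and without unambiguity. For example, the two-stack words call₁ⁿ call₂ⁿ (ret₁ ret₂)ⁿ have bounded treewidth, but are not phase-bounded, scope-bounded or ordered.

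**Theorem C.** Let 𝒮 be any set of infinite two-stack action sequences whose treewidths have no finite bound. Then some MSO sentence is not equivalent to any Büchi or Muller automaton on the words with action sequence in 𝒮. Hence Theorem A fails on these words, already for Boolean weights.

We do not claim this converse for other choices of stores.

Sections 2–5 treat finite words. The idea is to decompose a word into sets that are unions of at most k intervals, and to reduce k by zipping intervals together along chords. Sections 6, 7 and 8 prove Theorems B, A and C. Throughout, "bounded" means bounded in terms of the fixed parameters, independently of the word. All constructions are effective.

## 2. Tame classes

A *paged word* is a finite string with directed chords, each going from a *source* to a *target*. Each position is an end of at most one chord. The chords are divided into a fixed finite set of *pages*, and the letters identify the sources and targets of each page. A page is one of two kinds:

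- *nested*: sources precede their targets, and chords do not cross;
- *monotone*: the j-th source is matched to the j-th target, which may lie on either side of it.

Runs are defined as before, with final states. An *atom* is a chord, viewed as a pair of positions, or a position without a chord. A set S of positions is *closed* if it is a union of atoms. The restriction w|S is then a paged word.

A property is *testable* if an unambiguous automaton recognizes it. Testable properties are closed under intersection. They include the regular string properties and agreement of labels along chords.

**Lemma 1.** Suppose disjoint intervals, called blocks, are marked, together with a set M of chords of one page whose ends lie in blocks. The following are testable.

(a) Every chord of M lies within one block.

(b) Two chords of M have their sources in the same block if and only if they have their targets in the same block.

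*Proof.* For a nested page these are MSO properties of a nested word, so deterministic automata recognize them [2].

For a monotone page, (b) says that a source is the last M-source in its block exactly when its partner is the last M-target in its block. This is testable. Property (a) holds exactly when (b) holds and the blocks containing M-sources are the blocks containing M-targets. ∎

The *shape* of a paged word forgets all labels other than the source and target information. A set 𝒟 of shapes is *good* if "the shape is in 𝒟 and φ holds" is testable for every alphabet and every MSO sentence φ. A class is *tame* if its shapes lie in a good set. Note that the automata must be correct on all paged words, including those outside the class.

**Lemma 2 (advice).** Let L be a set of shapes labelled by a finite advice alphabet. Suppose that "the advised shape is in L and φ holds" is testable for every further alphabet and every φ, which may mention the advice. Then the shapes of L form a good set. In particular, finite unions of tame classes are tame.

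*Proof.* L is recognizable, hence MSO-definable. Add to φ the MSO statement that the advice is lexicographically least among those putting the shape in L. Now guess the advice. At most one guess succeeds. For a union, the advice names a class. ∎

A *k-piece* is a family of at most k disjoint nonempty intervals, its *blocks*, whose union Y is closed. A *band* is the set of all chords of one page from one block to another block, provided this set is nonempty. A piece is *linked* if its bands connect all its blocks. For a given quantifier rank q, its *type* is the rank-q MSO theory of w|Y with the blocks marked.

Given disjoint linked k-pieces, a *skeleton* is a closed set K that contains all positions outside the pieces and meets every block and every band. There is always a skeleton with boundedly many positions in each piece.

We use Shelah's composition theorem for generalized sums [18]. Suppose a finitely coloured structure is partitioned into parts, indexed by the elements of an index structure. Suppose that relations between elements of different parts depend only on their colours and on the atomic relations between their indices. Then each sentence of rank q translates effectively into an MSO sentence about the index structure, labelled by the rank-q types of the parts.

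Colour positions by block numbers. Since linked pieces are definable in a skeleton by connectivity, we obtain:

**(C)** Every rank-q property of w is an MSO property of w|K, with the blocks marked and labelled by the types of their pieces.

## 3. Three closure lemmas

### Substitution

**Lemma 3.** Fix k and tame classes 𝒞 and 𝒞′. Consider the words w that have disjoint linked k-pieces Y with all w|Y∈𝒞, and a skeleton K with w|K∈𝒞′. These words form a tame class.

*Proof.* The advice marks K and the blocks. It also gives each block its number within its piece, and the number of blocks of that piece. The *profile* of a chord consists of its page and the block numbers a,b at its two ends.

We test that K is closed, contains all positions outside blocks, and meets every block. We test that each chord has both ends or neither end in blocks. For each profile with a=b we apply Lemma 1(a). For each profile with a≠b we apply Lemma 1(b), and test that every block with a source of this profile has one in K.

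After these tests, the blocks have the same connected components in w as in w|K. By tameness of 𝒞′, we can test on w|K that every component is numbered correctly. The components are then linked k-pieces.

A guessed value that is constant along blocks and chords is shared by a whole piece. By sharing the states at block boundaries in this way, we run an automaton on all the words w|Y in parallel. Tameness of 𝒞 therefore lets us compute their types unambiguously. Finally, we apply (C) on w|K and use Lemma 2. ∎

### Zipping

Let A and B be disjoint intervals, and let β≠∅ be the set of all chords of one page from A to B. Write these chords as a_jb_j, in the order of their sources. Read B forwards if the page is monotone and backwards if it is nested. Then

A = A₀a₁A₁…a_nA_n and B = B₀b₁B₁…b_nB_n.

Choose factorizations A_j=A_j¹A_j²A_j³ and B_j=B_j¹B_j²B_j³, allowing empty factors, and put

C_j = A_j¹ B_j¹ A_j² B_j² A_j³ B_j³.

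The corresponding *zip* of w is obtained by deleting B and replacing A by C₀a₁b₁C₁…a_nb_nC_n.

The zip is a paged word with boundedly many pages. To see this, note that A and B cut w into at most five regions, and group the chords by page, source region and target region. A group within one region remains noncrossing or monotone. A group between different regions becomes order-preserving or order-reversing.

An order-preserving group is a monotone page. We split an order-reversing group according to the direction of its chords in the new order. In each half, all left ends precede all right ends, so the half is noncrossing. Noncrossing groups are redirected from left to right.

**Lemma 4.** If every word of a class has a zip in a fixed tame class, then the class is tame. Moreover, zipping multiplies the number of maximal intervals of any closed set by at most a constant.

*Proof.* The advice gives the regions, the factors and the new directions. The format of the regions and factors is testable.

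Consider the sets a_jA_ja_{j+1} ∪ b_jB_jb_{j+1} for 0≤j≤n, omitting undefined ends. They are connected in G(w), and each position lies in at most two of them. Apart from at most three edges at region borders, each new successor edge lies within one of these sets, with boundedly many edges per set.

We share over each set the states on its new edges and the list of its empty factors. The states on the remaining new edges are shared globally. This simulates any automaton on the zip, with a bijection between runs.

The claimed directions are verified by testing, in each half of each order-reversing group, that all claimed left ends precede all claimed right ends. The old order and pages are definable in the zip from the labels. Lemma 2 now gives tameness.

The same description replaces each new successor edge by a path in G(w), with every old edge used boundedly often. So the number of edges leaving a closed set grows by at most a constant factor. This proves the second assertion. ∎

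### Nesting

A *(k,N)-nesting* is a rooted tree of linked k-pieces with the following properties.

- **(N1)** The root is one block containing all positions. Siblings are disjoint. Each child lies within a single block of its parent and avoids the endpoints of that block.
- **(N2)** Each block of each piece X has a *route*: a walk from its first to its last position, using only chords of X and successor edges within blocks of X. Together, the routes visit each position at most N times.

The blocks form a tree under inclusion. The *depth* of a position in a block I is the number of blocks properly inside I that contain it. The *view* of I is the subword of positions of depth at most 2 in I, with the chords leaving I erased.

**Lemma 5.** Fix k, N and a tame class. The words having a (k,N)-nesting with all views in that class form a tame class.

*Proof.* The automaton has no spare stack for matching block boundaries. It will instead skip deep blocks along their routes, which are verified inside smaller blocks.

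The two ends of a chord lie in the same pieces. Its *home* is the smallest block containing both ends. This is either the innermost block of both ends (*kind 0*), or the parent of their two distinct innermost blocks (*kind 1*).

*Advice.* Blocks are given by brackets, with at most one opening and one closing bracket per position. Routes are given by N slots per position, with pointers between slots at adjacent positions. We test that each slot has at most one predecessor and at most one successor. Each opening bracket names a starting slot. The advice also gives the kind of each chord, and further marks described below.

For arbitrary advice, an end of kind 0 *claims* its innermost block, and an end of kind 1 claims the parent of that block. Its *colour* is the parity of the nesting level of the claimed block, which a finite automaton computes. We test that partners agree in kind and colour.

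Let σ be the sentence saying of a piece that the pointers describe a route, as in (N2), for each of its blocks. Add to the given sentence φ that the pointers form no cycle. Take q at least the ranks of φ and σ. On each non-root block, the automaton guesses a type that contains σ.

*Scans.* A scan starts at every opening bracket and moves right, counting depth. At a bracket that would open depth 3, it follows the pointers, and resumes after the position where they end. It must stop at a closing bracket at depth 0.

All scans are simulated simultaneously. Each position has one track for each of the depths 0, 1, 2 and one track for each slot. A track is active exactly when it starts a scan or continues an active track. Tracks of equal depth communicate along chords.

*Soundness.* We describe the remaining tests while proving the following statements, by induction on the opening brackets from right to left.

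1. The bracket has a matching closing bracket, enclosing a block I, and its scan reads exactly the positions of depth at most 2 in I.
2. The ends claiming I are matched among themselves.
3. The child blocks of I form linked k-pieces, and their guessed types are true. In particular, their routes are correct.

For statement 1, each block skipped by the scan is a child of a block that opens further right than I. Its route is correct by induction.

For statement 2, it suffices to show that the partner of an end claiming I lies in I. Indeed, the partner cannot claim a smaller block, by induction. Nor can it claim the parent of I, because of its colour.

On a *nested page*, the advice marks the chords that are outermost among those with the same home. The scan checks that the ends claiming I form consecutive groups, each consisting of a marked source p, some unmarked ends, and a marked target p′. All marked ends of this colour strictly between p and p′ claim smaller blocks. So the partner of p is at or after p′, and the partner of p′ is at or before p. Since chords do not cross, p and p′ are partners. Hence all partners of the group lie in [p,p′].

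On a *monotone page*, no chord lies strictly inside another. In a genuine nesting, chords of equal colour and different homes therefore span disjoint intervals. Otherwise one home would lie at depth at least 2 in the other, and the chord with the larger home would pass over it entirely.

For each colour, the advice marks the maximal unions of overlapping spans, called *stretches*. Using Lemma 1(a), we test that each chord lies within a stretch of its colour. The scan checks that the first end claiming I begins a stretch and that the last one finishes a stretch. Again all partners lie in I. This proves statement 2.

For statement 3, erase the chords at ends claiming the parent of I. By statement 2 and induction, the scanned positions then form a paged word. By tameness, the scan can test the following MSO conditions on it.

- Chords of kind 1 that claim I join distinct child blocks.
- Each connected component Y of child blocks has at most k blocks.
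- The blocks of Y carry the type obtained by (C) from the types of the pieces directly inside Y.

Each such Y is closed, and its positions of depth at most 2 in I form a skeleton of w|Y. The types of the smaller pieces are true by induction. This proves statement 3.

The scan from the first position must stop at the last position and meet no end claiming a parent of its block. It checks φ using (C).

*Completeness and uniqueness.* The advice of a genuine nesting passes all structural tests. Whether advice passes them with the true types does not depend on φ.

For given advice, the types in an accepting run are forced. Scans advance to the right and the pointers have no cycle, so the active tracks are forced too. Every simulated automaton is unambiguous. Lemma 2 completes the proof. ∎

## 4. Bounded linear width

Let b(S) be the number of maximal intervals of S. A partition of a set of positions has *width* at most c if its parts can be ordered so that every initial union S has b(S)≤c. The *linear width* of a word is the width of its partition into atoms.

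**Lemma 6.** For every c and every set of pages, the words of linear width at most c form a tame class.

*Proof.* We cut words into intervals called *threads*, each declared *up* or *down*.

**Step 1.** Let ℳ(m,s) consist of the words with at most m threads and an integer function g on positions such that:

- g is constant on chords;
- each fibre of g, called a *layer*, has at most s positions;
- g(p′)≥g(p)−1 for p<p′ in an up thread, and g(p′)≤g(p)+1 for p<p′ in a down thread.

We prove that ℳ(m,s) is tame, for all s and all sets of pages. The induction is on m, and then on the number of bands between threads.

If there is no band, every chord spans at most 3s positions. A finite automaton can then follow the matching, and Büchi's theorem for strings applies.

Otherwise fix a band β, and call a layer *occupied* if it meets β. A maximal run of unoccupied layers meets each thread in at most 2s+1 intervals. Take these intervals as blocks and split the run into linked pieces. As words, the pieces lie in ℳ(m,s) and have fewer bands between threads, so they form a tame class.

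By Lemma 3 we may pass to a skeleton with boundedly many positions in each run. Merge each run with an adjacent occupied layer and renumber. The layers still have bounded size, and now all of them are occupied.

Let x be an end of β, and let p be in the same thread with no end of β strictly between them. Then |g(p)−g(x)|≤3. For example, let x<p in an up thread and suppose g(p)≥g(x)+4. This thread has an end of β in layer g(x)+2, but that end can lie neither before x nor after p. The other cases are immediate or symmetric.

Zip the two threads of β, with any factorization. Along the zipped interval, g stays within 3 of the sequence g(a_j). It therefore satisfies the thread condition with 7 in place of 1. Replacing g by ⌊g/7⌋ puts the zip in ℳ(m−1,s′) for a bounded s′. Apply Lemma 4.

**Step 2.** Number the atoms by distinct integers h. A successor edge within a thread is *backward* if h moves along it against the direction of the thread. Let ℒ(m,e) consist of the words with at most m threads and a numbering in which at most e backward edges cross each cut between consecutive integers.

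Words of linear width at most c lie in ℒ(1,2c), and ℒ(m,0)⊆ℳ(m,2). We prove that ℒ(m,e) is tame for all m, by induction on e.

Call an integer interval [x,y] *reversed* if x=y, or if some up thread has a position with h≥y before one with h≤x, or if some down thread has such positions in the opposite order. Cut the range of h greedily, from the left, into longest reversed intervals. Let g(p) be the index of the interval containing h(p).

The function g satisfies the thread condition of Step 1, since a violation would allow an intermediate interval to be extended. Each cut is crossed by at most 2e+m thread edges, because the crossings of a thread alternate in direction. So each layer meets the threads in boundedly many intervals. Split each layer into linked pieces with these blocks.

Consider a layer [x,y] with x<y. Make the segment witnessing its reversal a separate thread, with the opposite direction. This segment crossed each cut inside [x,y] once more backwards than forwards. Those cuts are therefore now crossed by at most e−1 backward edges.

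Hence all pieces lie in ℒ(m′,e−1) for a bounded m′. This is trivial when x=y. A skeleton with boundedly many positions per layer lies in some ℳ(m,s). Apply Lemma 3. ∎

## 5. Finite words of bounded treewidth

A *hierarchy* is a family of nonempty closed sets, called *clusters*, any two of which are nested or disjoint. It includes the set of all positions as its root. The *items* of a cluster are its children and its remaining atoms, which are its *own* atoms. Its blocks are its maximal intervals.

In a *(k,c)-hierarchy*, every non-root cluster has at most k blocks, and the partition of every cluster into items has width at most c. This is a variant of split-width [6].

**Lemma 7.** A word of treewidth at most t has a (2t+3,2t+3)-hierarchy.

*Proof.* Contract the chords. The resulting multigraph has degree at most 4 and treewidth at most t. Take a rooted binary tree decomposition in which each atom is assigned a private leaf whose bag contains it.

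The clusters are the nonempty sets of atoms assigned below a node. Every edge leaving such a set has an end in the bag of that node. So at most 4(t+1) edges leave it, and it has at most 2t+3 blocks. Each cluster has at most two items. ∎

The *special atoms* of a cluster are those containing an endpoint of one of its blocks, together with the first and last chord of each of its bands. There are boundedly many of them.

The splitting of requests between two paths in the next proof is due to Bojańczyk and Pilipczuk [4].

**Lemma 8.** Let k≥1. A word with a (k,c)-hierarchy has a (k,c′)-hierarchy, with c′ bounded, such that:

- **(H1)** every cluster is connected in G(w);
- **(H2)** the special atoms of each cluster are among its own atoms;
- **(H3)** the blocks of all clusters have routes as in (N2), with N=8k³.

*Proof.* We use three facts about width.

- Intersecting a partition with a set S increases its width by at most b(S).
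- Refining every part of a partition of width c₁ by a partition of width at most c₂ gives width at most c₁+c₂.
- To *open* a cluster is to replace it by its items. Opening all clusters on m descending chains from a cluster X gives a partition of X of width at most m(c+3k).

The first two are immediate. For the third, consider one chain X₀⊃X₁⊃…. The differences X_i∖X_{i+1}, together with the last cluster, form a partition of width at most 2k. Each of its parts is refined with width at most c+k. Repeat this for the other chains.

First replace every cluster by its connected components. The first two facts show that widths stay bounded. We may thus assume (H1).

We now select clusters from the top down. Each selected cluster X has at most N *requests*, which are ordered pairs of endpoints of its blocks. They include the pair (first, last) of each block. Pad the list to exactly N requests. There are at most 4k² possible pairs, so some pair (u,v) occurs at least 2k times.

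Call a subcluster of X *separating* if it meets every path from u to v within X. Open all separating subclusters, and all subclusters containing a special atom of X. Let Π be the resulting partition of X. Its unopened clusters become the selected children of X. This ensures (H2).

*The width of Π.* List the minimal separating clusters as Z₁,…,Z_s, in the order in which a fixed path from u to v first visits them. Let U_j be the set reachable from u within X∖Z_j.

For j<s we have Z_j⊆U_{j+1}. The last visit of the path to Z_j∪Z_{j+1} is in Z_{j+1}, since otherwise v∈U_{j+1}. It follows that U_j avoids Z_{j+1}, since otherwise v∈U_j. Therefore

U_j ∪ Z_j ⊆ U_{j+1}.

Each U_j is a union of parts of Π. An edge leaving U_j either enters Z_j or leaves X, so b(U_j)≤2k+1. Put U₀=∅ and U_{s+1}=X.

A separating cluster that meets U_{j+1}∖U_j contains Z_j or Z_{j+1}. Indeed, it contains some Z_i. If i<j, connectivity forces it to meet Z_j, and hence to contain it. If i>j+1, the same argument applies to Z_{j+1}.

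On U_{j+1}∖U_j, the partition Π is therefore obtained by opening boundedly many chains: those leading to Z_j, to Z_{j+1} and to the special atoms. The three facts now bound the width of Π.

*The routes.* Contract each selected child to a vertex. No such vertex separates u from v. By Menger's theorem, there are two paths from u to v sharing no contracted vertex.

Send k copies of the request (u,v) along each of these paths, and send all other requests along arbitrary simple paths. Each child is crossed at most N−k times, always between endpoints of its blocks. Give it these crossings as requests, and add its at most k block requests.

Expanding the paths recursively gives all the routes. A position in an own atom of X is visited only by the N paths chosen for X. This proves (H3). ∎

**Proposition 9.** For all k, c and every set of pages, the words with a (k,c)-hierarchy form a tame class.

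*Proof.* We use induction on k. The case k=0 is Lemma 6. For k≥1, take a hierarchy as in Lemma 8. Write K(Y) for the union of the special atoms of a cluster Y. It has bounded size and meets every block and band of Y.

Declare the root *principal*. The *successors* of a principal cluster X are its maximal proper subclusters that lie within a single block of X. These are again declared principal. By (H1)–(H3), the principal clusters form a (k,N)-nesting. By Lemma 5, it suffices to show that its views form a tame class.

A subcluster of X, possibly X itself, is *inner* if it is not contained in a successor. A *reduct* of X is a set obtained from X by replacing each successor Y either by K(Y) or by ∅.

Below we repeatedly use that widths stay bounded when positions are deleted, or when children are replaced by boundedly many own atoms each.

**Claim.** Let X range over principal clusters, F over reducts of X, and I over blocks of X. The words w|F, and the words w|(F∩I) with chords leaving I erased, form a tame class.

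If X has one block, these words have bounded linear width, and Lemma 6 applies. Otherwise every inner cluster meets at least two blocks of X. The nonempty sets Y∩F∩I, for inner Y, then have at most k−1 blocks. They form a hierarchy of bounded width, so the induction hypothesis handles w|(F∩I).

By connectivity, each inner cluster meets a band of X. We show that the words w|(F∩Y), for inner Y, form a tame class, by a second induction on the number of bands of X that Y meets. This number is bounded, and the case Y=X gives the claim.

Choose a band β of X that meets Y. Let P be the family of subclusters of Y that meet β. All of them are inner.

Each maximal inner subcluster Z of Y outside P meets fewer bands than Y. By the second induction and Lemma 3, we may shrink F∩Z to K(Z) for every such Z. Call the remaining word w′. The family P induces a hierarchy of bounded width on w′, and its members retain all their special atoms. We keep the blocks inherited from w.

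Zip w′ along β. In the notation of Section 3, choose the factors as follows.

- If a_jb_j is the last chord of a band of a cluster in P, from block J to block J′, put A_j¹=A_j∩J and B_j¹=B_j∩J′.
- If a_{j+1}b_{j+1} is the first chord of such a band, from block J to block J′, put A_j³=(A_j∩J)∖A_j¹ and B_j³=(B_j∩J′)∖B_j¹.

All other first and third factors are empty. By (H2), the cluster in each rule is unique. We show that each Z∈P has at most k−1 maximal intervals in the zip.

A block of Z without an end of β either avoids A∪B or lies within one A_j or B_j. In the latter case it lies within one factor, because blocks of clusters are nested or disjoint. In both cases it remains an interval.

A band of Z contained in β consists of consecutive chords a_ib_i,…,a_lb_l. It gives the following interval of the zip, which is contained in Z:

A_{i−1}³ B_{i−1}³ a_i b_i C_i … a_l b_l A_l¹ B_l¹.

These intervals cover all blocks of Z that contain an end of β. By symmetry, it suffices to check a position p∈J∩A_j, where J is such a block.

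If a_j∈J, then p is covered by the interval of the band containing a_jb_j. Otherwise a_{j+1}∈J, and a_{j+1}b_{j+1} begins a band of Z. Then p∈A_j³, unless p∈A_j¹.

Suppose p∈A_j¹ in this second case. Then a_jb_j ends a band of a cluster Z′ that has a block containing both a_j and p. That block properly contains J. So Z⊊Z′, and a_{j+1}b_{j+1} also begins a band of Z′. This contradicts (H2).

Finally, list the bands of Z within β in order. The first involves two blocks, and each later one involves a block not involved before. Thus r≥1 bands involve at least r+1 blocks, and the zip turns these blocks into at most r intervals.

The zip therefore has a (k−1,c″)-hierarchy, where c″ is bounded by the second assertion of Lemma 4. The induction on k and Lemma 4 prove the claim.

It remains to treat the views. For principal X, let X° be X minus its successors. For principal Y, let Y⁺ be the union of Y° and the sets Z°, over all successors Z of Y.

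The word w|Y⁺ has the linked pieces Z°, which are reducts. It also has a skeleton that is a reduct of Y. By the claim and Lemma 3, the words w|Y⁺ form a tame class.

The view of a block I of X consists of X°∩I and the linked pieces Y⁺, for the successors Y⊆I. It has a skeleton of the form F∩I. A last application of the claim and Lemma 3 finishes the proof. ∎

## 6. Proof of Theorem B

Treewidth at most t is characterized by a computable finite set of excluded minors [12]. It is therefore MSO-definable, and we add it to φ.

**Lemma 10.** For w∈T_t and n≥1, some finite closed set X⊇[1,n] has b(X)≤2t+2.

*Proof.* Choose consecutive finite intervals E₀=[1,n],E₁,…,E_{t+1} such that no chord jumps over a whole interval.

Suppose their union contains t+2 disjoint paths P_i from E₀ to E_{t+1}. The sets P_i∪E_j are connected and pairwise intersecting, so every tree decomposition has a bag meeting all of them. But any t+1 vertices miss some P_i and some E_j. This is a contradiction.

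By Menger's theorem, a set S of at most t+1 vertices separates E₀ from E_{t+1}. Let X consist of S, the partners of its elements, and all positions reachable from E₀ while avoiding S. Then X is finite and closed. Each of its maximal intervals ends at an element of S or at a partner of one. ∎

Put n₀=0. Let X_j be the finite closed set that contains [1,n_{j−1}+1], has b(X_j)≤2t+2, and minimizes Σ_{p∈X_j}2^p. Define

n_j = max X_j, W_j = (n_{j−1},n_j], V_j = X_j∩W_j.

Every chord lies within one W_j or joins two consecutive ones.

The automaton guesses the intervals W_j and the sets V_j. It labels each call and return as pending, or as having its partner in the previous, the same or the next interval. The acceptance condition will force infinitely many intervals.

*Verifying the labels.* The label of a call is written into the store symbol and compared at the return. A call labelled pending writes a symbol that cannot be read. Pending returns are recognized by ⊥.

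For the other ends we apply test (a) of Lemma 1 three times: to the blocks W_j, and to the blocks W_j∪W_{j+1} for even j and for odd j. The test must also ensure that every marked call is matched. For a queue, the test given in Lemma 1 does so, by induction along the blocks. For a stack, we keep a bit saying whether a marked call is open. The bit is saved at calls, restored at returns, and must be zero at the end of each block.

*Uniqueness of the guess.* Given correct labels, the sets competing with X_j that end by n_j correspond to the subsets of W_j that:

- contain the first position of W_j and all ends labelled "previous";
- contain no end labelled "next";
- are closed under the chords within W_j;
- have at most 2t+2 maximal intervals.

We test that V_j is the least such subset and that it contains the last position of W_j. This is an MSO property of a finite word of treewidth at most t, so it is testable by Lemma 7 and Proposition 9. By induction on j, only the canonical guess passes.

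*Evaluating φ.* Put W₀=V₀=∅. The sets

Y_j = (W_j∖V_j)∪V_{j+1}, j≥0,

are closed, partition the positions, and have boundedly many blocks. On two alternating tracks, we compute the type of Y_j from the finite word W_j∪W_{j+1}, again by Lemma 7 and Proposition 9.

Within W_j, the blocks of V_j and of its complement alternate, starting with V_j. The composition theorem therefore translates φ into an MSO property of the ω-sequence of types. An unambiguous Büchi word automaton recognizes this property [3]. We run it with one step per interval, and visit accepting states only at the ends of intervals.

Every component is unambiguous and the guess is unique. This proves Theorem B for infinite words. For a finite word, we verify the pending labels as above with a single interval, and apply Lemma 7 and Proposition 9 directly. ∎

## 7. Proof of Theorem A

We use a Nivat-style normal form (compare [8]). A *presentation* of a series S consists of a finite set Λ, a map f: Λ→D and an MSO formula χ such that

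S(w) = Σ { Val(f(λ₁),f(λ₂),…) : λ∈Λ^ω, (w,λ)⊨χ },

with one summand for each λ. Free variables are allowed.

**Automata and presentations.** An automaton gives a presentation in which Λ is the set of transitions and χ describes the accepting runs.

Conversely, apply Theorem B to χ. Guess λ_i, record it in the state, and give the transition the weight f(λ_i). By unambiguity, the accepting runs on w∈T_t correspond bijectively to the labellings satisfying χ. There are no accepting runs on other words. This gives a Büchi automaton, and hence also a Muller automaton.

With one stack, every word has infinitely many top-level positions. We can let χ force a marking of these positions. The state then records whether an accepting state has occurred since the previous marked position. This gives a stair Muller condition.

**From presentations to L₁.** Use the sentence

∃(X_a)_{a∈Λ} ( χ′ ∧ ∀x ⋁_{a∈Λ} (x∈X_a ∧ f(a)) ),

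where the Boolean formula χ′ says that the sets X_a encode a labelling satisfying χ. This sentence also belongs to L₂ and L₃.

**From formulas to presentations.** We use structural induction.

- A Boolean formula uses one label, of weight 1.
- For a constant d, regularity gives an automaton with constant behaviour d. Its accepting runs on a fixed one-letter word of internal actions form an MSO-definable set of labellings. This set presents d.
- For a disjunction, use the disjoint union of the label sets and require λ to stay within one of them.
- For an existential quantifier, record the variable in the labels. Completeness of the sum justifies regrouping.
- A Boolean conjunct is added to χ.
- An almost Boolean formula ψ takes finitely many values, each on an MSO-definable set. The preceding cases therefore present it.
- For ∀x ψ with ψ almost Boolean, force λ_i to be the value of ψ at x=i.

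This handles L₁.

For L₂, split into cases according to the value d of the almost Boolean left conjunct. It remains to present d⋄S. By left-distributivity, it suffices to multiply either every weight or just the first weight by d.

For L₃, present a constant d as Val(d,d,…) or Val(d,1,1,…), according to the form of left-distributivity. The constructions above then use only weights in the subsemiring generated by the constants of the formula.

If the constants of ψ commute with those of θ, the two subsemirings commute elementwise. Use pairs of labels, conjoin the two MSO conditions, and multiply the weights. Distributivity and conditional commutativity show that this presents ψ∧θ. Its weights again lie in the required subsemiring. ∎

## 8. Proof of Theorem C

A two-stack graph is planar: draw the chords of one stack above the line and those of the other below it. Its degree is at most 3.

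Labels from a fixed alphabet can mark a grid minor, including the directions of its edges and one representative position for each cell. MSO can then speak about the grid and about bits written on the representatives.

**Case 1: some graph from 𝒮 has arbitrarily many disjoint rays.** The successor edges form a spanning ray, so the graph has one end. By Halin's theorem [11], it has the ℕ×ℕ grid as a minor.

Bits on this grid encode an arbitrary binary relation on ℕ, and MSO can express that the relation is well-founded. The set of well-founded relations is not analytic. The set of bit assignments accepted by an automaton is the projection of a Borel set of runs, so it is analytic. Hence no automaton is equivalent to this sentence.

**Case 2: each graph from 𝒮 has a finite bound r on its number of disjoint rays.** By Menger's theorem and König's lemma, every finite set of positions then lies in a finite set with at most 3r leaving edges.

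Apply this fact to a graph of infinite treewidth, or apply Lemma 10 to graphs of large finite treewidth. For arbitrarily large t, we obtain a graph and a finite set X that induces treewidth t and has O(t) leaving edges.

By the planar grid theorem [17], X contains an m×m grid minor with m=Ω(t). A balanced cut in a tree decomposition gives a set U⊆X with O(t) leaving edges that contains between one third and two thirds of the representatives.

There are at least 2m⁴/9 pairs of cells with the first represented in U and the second outside U. There are fewer than 4m² difference vectors. So for some vector z, at least m²/18 cells x are represented in U while x+z is a cell represented outside U.

Mark these cells x, and mark one pair of cells with difference z. Let φ say that each marked cell x has the same bit as x+z. This is one fixed MSO sentence, since equality of differences is definable in a square grid by following rows, columns and diagonals.

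Set all other bits to zero. This gives at least 2^{m²/18} models of φ. Suppose an automaton accepts all of them. Its runs have only 2^{O(t)} possible assignments of states and symbols to the edges leaving U. For large t, two different models therefore have accepting runs that agree on these edges.

Combine the first word and run on U with the second word and run outside U. The result is a run, and it is accepting because U is finite. Its word has the same action sequence but violates φ.

Finally, over the Boolean ω-pv-monoid ({0,1}, max, inf, min), weighted automata are ordinary automata, and φ belongs to L₁. So Theorem A fails as claimed. ∎
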